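# The growth rates of periodic points of compact group automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_n(T)$ be the number of points of period $n$ of a compact group automorphism $T$. We determine exactly which functions $r\to\infty$ of regular growth, meaning elements of a Hardy field, satisfy $\log F_n(T)\sim r(n)$ for some $T$. If $\log r(n)/(\log\log n)^2\to\infty$, then $r$ occurs. Below this threshold only integer powers of $\log n$ occur, up to extremely slowly varying factors. Every rate that occurs is attained by an ergodic automorphism of a connected group, which answers a question of Ward. We also determine how accurately $F_n(T)$ can follow $\lambda^n$ for typical $\lambda$ on abelian groups. Finally, we disprove the Bell–Miles–Ward conjecture that the zeta function of a compact group automorphism is rational or has a natural boundary.

## 1. Introduction

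Let $T$ be a continuous automorphism of a compact group $G$, and put
$$F_n=F_n(T)=\#\{g\in G:T^ng=g\}.$$
We always assume that these numbers are finite. Call $r$ a *growth rate* if $\log F_n(T)\sim r(n)$ for some $T$. The problem is to find all growth rates. It is the periodic point analogue of finding all entropies of compact group automorphisms, which depends on Lehmer's problem.

### Previous results

Ward [W] proved that $Cn$ is a growth rate for every $C>0$, using non-ergodic automorphisms of products of finite fields. He suggested that every $r$ with $r(n)/\log n\to\infty$ should occur. He also asked whether his theorem holds for ergodic automorphisms of connected groups. Miles, Staines and Ward [MSW] obtained a cruder form of prescribed rapid growth on connected groups. They listed the connected case of Ward's theorem as open, and asked for the possible values of $\limsup n^{-1}\log F_n$ on connected groups.

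The strongest general results are those of Haynes and White [HW]. They proved that $r$ is a growth rate if $\sum_{d\mid n}\mu(n/d)r(d)>13.4\log n$ for large $n$. With $20.1$ in place of $13.4$, they obtained $F_n\asymp e^{r(n)}$. They also realized the rate $\log n\cdot\log^*n$, where $\log^*n$ is the number of logarithms needed to bring $n$ below $1$. In the other direction, they showed that their particular construction cannot produce $k\log n$ or certain irregular functions.

### New results

A *Hardy field* is a field of germs at $+\infty$ of real functions that is closed under differentiation. Every function built from $x$ and constants by field operations, $\exp$ and $\log$ lies in one. By a *connected ergodic system* we mean an ergodic automorphism of a compact connected metrizable abelian group.

**Theorem A.** *Let $r$ belong to a Hardy field, with $r(x)\to\infty$. Then $r$ is a growth rate if and only if one of the following holds.*

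*(a) $\log r(x)/(\log\log x)^2\to\infty$.*

*(b) $r(x)=(\log x)^kL(x)$ for an integer $k\ge1$, where $L(\log x)\sim L(x)$, and where $L(x)\to\infty$ if $k=1$.*

*In both cases $r$ is the growth rate of a connected ergodic system.*

The necessity of these conditions holds for automorphisms of all groups, abelian or not.

**Corollary.** *Let $C>0$, $\alpha>0$, $\beta\in\mathbb R$ and $\gamma>1$.*

1. *$C(\log n)^\alpha(\log\log n)^\beta$ is a growth rate if and only if $\alpha\in\{2,3,4,\dots\}$ and $\beta=0$.*
2. *$\exp(C(\log\log n)^\gamma)$ is a growth rate if and only if $\gamma>2$.*

Thus $(\log n)^2$ and $(\log n)^3$ occur, while $\log n$, $\log n\log\log n$ and $(\log n)^{5/2}$ do not. Condition (b) also explains why the example of Haynes and White needs a factor as slow as $\log^*n$.

For abelian groups we have a criterion that needs no regularity.

**Theorem B.** *Let $r:\mathbb N\to(0,\infty)$ satisfy $r(n)/(\log n)^2\to\infty$. Then $r$ is the growth rate of an automorphism of a compact abelian group if and only if $r(n)\sim\sum_{d\mid n}s(d)$ for some $s\ge0$. In that case it is the growth rate of a connected ergodic system.*

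For exponential growth, the best previous precision was $F_n\asymp\lambda^n$. The next theorem gives the true precision for typical $\lambda$, up to the constant in the exponent.

**Theorem C.** *Consider the estimate*
$$F_n(T)=\lambda^n\left(1+O\big(\lambda^{-cn/\log\log n}\big)\right).\tag{1.1}$$

*(i) There is an absolute constant $c>0$ such that, for every $\lambda>1$, some connected ergodic system satisfies (1.1).*

*(ii) The set of $\lambda>1$ for which some compact abelian group automorphism satisfies (1.1) with $c=5$ has Hausdorff dimension zero.*

The systems constructed for Theorems A–C are infinite-dimensional and have infinite entropy, so they do not decide Lehmer's problem. Our last two results concern solenoids, that is, finite-dimensional compact connected abelian groups.

Let $\zeta_T(z)=\exp\sum_{n\ge1}F_nz^n/n$. Bell, Miles and Ward [BMW] conjectured that the zeta function of a compact group automorphism is either rational or has its circle of convergence as a natural boundary. They proved this for several classes of solenoids. Baril Boudreau, Holmes and Nguyen [BHN] proved it for solenoids whose periodic point formula involves finitely many places, and recorded the general question as open. The conjecture is false.

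**Theorem D.** *(i) There is an ergodic automorphism of a two-dimensional solenoid with*
$$\zeta_T(z)=(1-z)\sqrt{\frac{1+4z}{(1-4z)(1-4z^2)}}.$$
*This function is irrational and has no natural boundary anywhere.*

*(ii) There is an ergodic automorphism of a one-dimensional solenoid whose zeta function is irrational, has radius of convergence $1/2$, and continues analytically across every point of $|z|=1/2$ other than $\pm1/2$.*

The problem from [MSW] on upper growth rates can be answered already in dimension one.

**Theorem E.** *For every $C\in[0,\infty)$ there is an ergodic automorphism of a one-dimensional solenoid with $\limsup n^{-1}\log F_n=C$.*

### Method and conventions

Write $F_n=\prod_{d\mid n}f_d$. The theory of coprime actions shows that $f_d\ge1$ for all divisors $d$ of a suitable product of many primes of nearly equal size. Averaging over these divisors forces $r$ to be close, on a very long range, to a polynomial in $\log n$ with non-negative coefficients. The threshold in Theorem A arises because the exponents in this polynomial are integers. Related restrictions on entire functions are classical [Ha, BG].

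The constructions follow Ward and Haynes–White in attaching a prime $p_d\equiv1\pmod d$ to each period $d$. We replace their finite fields by solenoids of the kind studied in [CEW], and add two rounding arguments.

We use the following standard facts about Hardy fields [R]. Each element is eventually monotone and has a limit in $[-\infty,\infty]$. Every Hardy field lies in one that contains $\mathbb R$ and $x$ and is closed under $\exp$ and under logarithms of positive elements. For such a field $H$, the germs $f(e^x)$ with $f\in H$ again form a Hardy field. So in the setting of Theorem A, the functions
$$R(u)=r(e^u),\qquad h(v)=\log R(e^v)$$
belong to Hardy fields, and $r(n)=e^{h(\log\log n)}$. Since $h\to\infty$, the limit of $h''$ lies in $[0,\infty]$. Condition (a) holds exactly when this limit is infinite.

## 2. Arithmetic constraints

In this section $T$ is an automorphism of any group $G$, with all $F_n$ finite. By Lagrange's theorem, $F_d\mid F_n$ whenever $d\mid n$. Counting orbits gives, for every prime $p$,
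$$F_{pn}\equiv F_n \pmod p,\qquad F_{p^a}\equiv F_{p^{a-1}}\pmod{p^a}.\tag{2.1}$$
Define
$$f_n=\prod_{d\mid n}F_d^{\mu(n/d)},\qquad\text{so that}\qquad F_n=\prod_{d\mid n}f_d.$$

**Lemma 2.1.** *If $G$ is abelian, or if $\gcd(n,F_n)=1$, then $f_n$ is a positive integer.*

*Proof.* We may replace $G$ by the finite group $H=\operatorname{Fix}(T^n)$.

Suppose first that $H$ is abelian. Fixed point counts multiply over direct sums, so we may assume that $H$ is a $p$-group. Write $n=p^am$ with $p\nmid m$, and put $U=T^{p^a}$ and $V=T^m$. The cyclotomic polynomials $\Phi_e$ with $e\mid m$ are pairwise coprime modulo $p$. Hence $H=\bigoplus_{e\mid m}H_e$, where $H_e=\ker\Phi_e(U)$. For $b\le a$ and $m'\mid m$,
$$\operatorname{Fix}(T^{p^bm'})=\operatorname{Fix}(U^{m'})\cap\operatorname{Fix}(V^{p^b})=\bigoplus_{e\mid m'}\big(H_e\cap\operatorname{Fix}(V^{p^b})\big).$$
Möbius inversion gives $f_n=|H_m|$ if $a=0$, and $f_n=[H_m:H_m\cap\operatorname{Fix}(V^{p^{a-1}})]$ if $a\ge1$.

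Now suppose $\gcd(n,|H|)=1$. The cyclic group $\Gamma=\langle T|_H\rangle$ has order coprime to $|H|$. We use two standard facts about coprime actions [I, §3E].

- For each prime $\ell$ there is a $\Gamma$-invariant Sylow $\ell$-subgroup $S$ of $H$. For every $B\le\Gamma$, the fixed subgroup $C_S(B)$ is a Sylow $\ell$-subgroup of $C_H(B)$.
- If $N$ is a $\Gamma$-invariant normal subgroup of a $\Gamma$-invariant subgroup $S'\le H$, then $C_{S'/N}(B)=C_{S'}(B)N/N$.

It follows that, for $d\mid n$, the $\ell$-part of $F_d$ is the product of the numbers of fixed points of $T^d$ on the factors of the derived series of $S$. These factors are abelian. By the first case, $\ell$ has non-negative exponent in $f_n$. ∎

## 3. Necessity in Theorem A

**Proposition 3.1.** *Suppose that $\log F_n\sim r(n)\to\infty$, and that $0\le h'(v)=O(v)$ for large $v$. Then for each large integer $K$ there is a polynomial $Q_K$ with non-negative coefficients such that, as $K\to\infty$,*
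$$Q_K(u)\sim R(u)\qquad\text{uniformly for }(\log K)^{13}\le u\le K.$$

*Proof.* Put $J=\lceil(\log K)^3\rceil$. Since $h(v)=O(v^2)$, we have $R(K^2)=e^{o(J)}$.

The interval $[e^J,2e^J]$ contains at least $e^{J/2}$ primes. Choose distinct primes $p_1,\dots,p_{2K}$ from it uniformly at random, and let $N$ be their product. Then $\log N\le K^2$, so $F_{N/p_i}$ has at most $e^{o(J)}$ prime factors. This integer is determined by the primes other than $p_i$. Therefore the probability that $p_i\mid F_{N/p_i}$ for some $i$ is at most
$$\frac{2K\,e^{o(J)}}{e^{J/2}-2K}<1.$$
Fix a choice for which this does not happen. By (2.1), $\gcd(N,F_N)=1$. Hence $\gcd(d,F_d)=1$ for every $d\mid N$, and Lemma 2.1 gives $\log f_d\ge0$ for all these $d$.

Let $c_j\ge0$ be the average of $\log f_d$ over the divisors $d$ of $N$ with $j$ prime factors. Let $\rho(m)$ be the average of $\log F_n$ over the divisors $n$ of $N$ with $m$ prime factors. By symmetry,
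$$\rho(m)=\sum_jc_j\binom mj .$$
If $n\mid N$ has $m\ge1$ prime factors, then $\log\log n=\log(mJ)+O(1/J)$. Since $h'=O(\log K)$ in this range,
$$\rho(m)\sim R(mJ)\qquad\text{uniformly for }1\le m\le2K.$$

For $m\le K$ we have $\binom mj\le2^{-j}\binom{2K}j$. So the terms with $j>J$ contribute at most $2^{-J}\rho(2K)=o(1)$ to $\rho(m)$.

Given $u$ in the stated range, take $m=\lfloor u/J\rfloor$, so that $(\log K)^{10}\ll m\le K$. Then $R(mJ)\sim R(u)$. Also, for $j\le J$,
$$\binom mj=\frac{(u/J)^j}{j!}\big(1+O(J^2/m)\big),$$
and $J^2/m\to0$. Thus $Q_K(u)=\sum_{j\le J}c_j(u/J)^j/j!$ has the required property. ∎

Now let $r\to\infty$ be a growth rate in a Hardy field, and suppose that (a) fails. Then $h''\to c$ for some $c\in[0,\infty)$, and Proposition 3.1 applies. We prove (b) in four steps.

**Step 1: one monomial dominates.** Suppose that $v_i\to\infty$, and that $P_i(u)=\sum_jq_{ij}u^j$ are polynomials with non-negative coefficients satisfying
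$$P_i(e^{v_i+t})\sim R(e^{v_i+t})\qquad\text{for each fixed }t\in\mathbb R.\tag{3.1}$$
Let $\nu_i$ be the probability measure that gives mass $q_{ij}e^{jv_i}/P_i(e^{v_i})$ to the point $j-h'(v_i)$. By Taylor's theorem,
$$\int e^{t\xi}\,d\nu_i(\xi)\sim\exp\big(h(v_i+t)-h(v_i)-th'(v_i)\big)\longrightarrow e^{ct^2/2}.$$
By the continuity theorem for moment generating functions, $\nu_i$ converges weakly to the centred normal law of variance $c$.

Each $\nu_i$ is supported on a coset of $\mathbb Z$, so its characteristic function has modulus $1$ at $2\pi$. In the limit this gives $e^{-2\pi^2c}=1$. Hence $c=0$, and $\nu_i$ converges to the point mass at $0$. If $k_i$ is an integer nearest to $h'(v_i)$, this means that
$$h'(v_i)-k_i\to0,\qquad q_{ik_i}e^{k_iv_i}\sim R(e^{v_i}).\tag{3.2}$$

**Step 2: the exponent is an integer.** For any sequence $v_i\to\infty$, condition (3.1) holds with $P_i=Q_K$ and $K=\lceil e^{2v_i}\rceil$. So the distance from $h'(v)$ to $\mathbb Z$ tends to $0$. By continuity, $h'(v)$ tends to an integer $k\ge0$. Put
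$$L(x)=r(x)/(\log x)^k,\qquad M(u)=L(e^u)=R(u)/u^k.$$

**Step 3: the remaining factor varies extremely slowly.** Let $u\to\infty$ along any sequence, and put $K=\lceil u^2\rceil$. The same polynomials $Q_K$ satisfy (3.1) both for $e^{v}=u$ and for $e^v=(\log u)^{14}$. By (3.2), both $M(u)$ and $M((\log u)^{14})$ are asymptotic to the coefficient of degree $k$ in $Q_K$. Hence $M(u)\sim M((\log u)^{14})$. Applying this twice gives
$$M(u)\sim M\big((14\log\log u)^{14}\big).$$
For large $u$, the number $\log u$ lies between these two arguments. Since $M$ is eventually monotone, $M(\log u)\sim M(u)$. Equivalently, $L(\log x)\sim L(x)$.

**Step 4: $r(x)/\log x\to\infty$.** Otherwise this ratio has a finite limit. Choose a prime $q\nmid F_1$. Then $a^{-1}\log F_{q^a}$ converges to a finite limit, so $\log f_{q^a}=o(a)$.

On the other hand, (2.1) shows that $q\nmid F_{q^a}$ for all $a$, and hence that the integer $f_{q^a}=F_{q^a}/F_{q^{a-1}}$ is congruent to $1$ modulo $q^a$. Since $F_{q^a}\to\infty$, we have $f_{q^a}>q^a$ for infinitely many $a$. This is a contradiction.

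If $k=0$, then $r(x)=(\log x)^{o(1)}$, which Step 4 excludes. If $k=1$, Step 4 gives $L\to\infty$. This proves (b). ∎

## 4. Constructions

### 4.1 Primes and solenoids

We use the following known short-interval form of Linnik's theorem.

> There are absolute constants $A_0\ge1$ and $0<\kappa_0<1$ such that, for $d\ge1$ and $x\ge(2d)^{A_0}$, the interval $(x,x+x^{1-\kappa_0}]$ contains a prime congruent to $1$ modulo $d$.

See [F], or [TZ] for a stronger statement. It also follows by applying [HW, Theorem 1.6] to a multiple of $d$ of size about $x^{1/21}$.

Put $\kappa=\kappa_0/2$, $A=\max(A_0,2/\kappa)$ and
$$w(d)=A\log(2d),\qquad\text{so that}\qquad e^{-\kappa w(d)}\le(2d)^{-2}.$$
If $\tau\ge w(d)$, then $de^{-\kappa_0\tau}\le e^{-\kappa\tau}$. Applying the quoted theorem $d$ times in succession, starting at $x=e^\tau$, therefore gives the following.

**Lemma 4.1.** *If $\tau\ge w(d)$, there are at least $d$ primes $p\equiv1\pmod d$ with $\tau\le\log p\le\tau+e^{-\kappa\tau}$.*

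For a set $P$ of primes, let $\mathbb Z_{(P)}$ be the ring of rationals whose denominators have no prime factor in $P$. For a non-zero integer $m$, let $[m]_P$ be its largest positive divisor composed of primes in $P$.

Let $g$ be an integer with $|g|\ge2$ and no prime factor in $P$. Multiplication by $g$ is an automorphism of the additive group $\mathbb Z_{(P)}$. Its dual $T_{P,g}$ is an automorphism of a one-dimensional solenoid, and duality gives
$$F_n(T_{P,g})=\big|\mathbb Z_{(P)}/(g^n-1)\mathbb Z_{(P)}\big|=[g^n-1]_P.\tag{4.1}$$
Any finite or countable product of such maps is a connected ergodic system. Indeed, its character group is countable and torsion-free and has no non-zero periodic element.

Now let $D\subseteq\mathbb N$ be non-empty, and let $p_d\equiv1\pmod d$, for $d\in D$, be distinct odd primes. Choose $g_d\ge2$ of order $d$ modulo $p_d$ with $g_d^d\not\equiv1\pmod{p_d^2}$. The second condition can be arranged by adding $p_d$ to $g_d$ if necessary. The exponent of $p_d$ in $g_d^n-1$ is then $1+v_{p_d}(n)$ if $d\mid n$, and $0$ otherwise. So $T=\prod_{d\in D}T_{\{p_d\},g_d}$ satisfies
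$$F_n(T)=\prod_{d\in D,\ d\mid n}p_d^{\,1+v_{p_d}(n)}.\tag{4.2}$$

**Proposition 4.2.** *Let $\sigma:\mathbb N\to[0,\infty)$ be not identically zero. Suppose that for each $d$, either $\sigma(d)=0$ or $\sigma(d)\ge w(d)$. Then there is a connected ergodic system with*
$$0\le\log F_n-\sum_{d\mid n}\sigma(d)\le1+\log n\qquad(n\ge1).$$

*Proof.* Let $D$ be the support of $\sigma$. By Lemma 4.1 we can choose distinct primes $p_d\equiv1\pmod d$, in increasing order of $d\in D$, with $0\le\log p_d-\sigma(d)\le(2d)^{-2}$. They are odd because $A\ge2$. Since they are distinct, $\prod_dp_d^{v_{p_d}(n)}$ divides $n$. Now apply (4.2). ∎

### 4.2 Proof of Theorem B

For necessity, take $s(d)=\log f_d$ and apply Lemma 2.1.

For sufficiency, put $S(n)=\sum_{d\mid n}s(d)$. Define independent random variables $\sigma(d)$ as follows. If $s(d)\ge w(d)$, set $\sigma(d)=s(d)$. Otherwise let $\sigma(d)$ equal $w(d)$ with probability $s(d)/w(d)$, and $0$ with the remaining probability.

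The sum $Z_n=\sum_{d\mid n}(\sigma(d)-s(d))$ has independent centred terms bounded by $w(n)$, and its variance is at most $w(n)S(n)$. For $0<\varepsilon\le1$, Bernstein's inequality gives
$$\mathbb P\big(|Z_n|>\varepsilon S(n)\big)\le2\exp\left(-\frac{\varepsilon^2S(n)}{3w(n)}\right).$$
This is summable in $n$, because $S(n)/(\log n)^2\to\infty$. By the Borel–Cantelli lemma, almost surely $\sum_{d\mid n}\sigma(d)\sim S(n)\sim r(n)$. Proposition 4.2 completes the proof. ∎

### 4.3 Sufficiency in Theorem A, case (a)

Here $h''\to\infty$. The function $b=(h'')^{-1/2}$ lies in a Hardy field and tends to $0$. Its derivative has a limit, which must therefore be $0$.

**Lemma 4.3.** *There are $c_j\ge0$ such that $\sum_{j\ge1}c_je^{jv}$ converges for all $v$ and is asymptotic to $e^{h(v)}$ as $v\to\infty$.*

*Proof.* We use Laplace's method. Choose $v_*$ so that $h''>0$ and $|b'|\le1/2$ on $[v_*,\infty)$, and so that $j_0=h'(v_*)$ is a positive integer. For $j\ge j_0$, define $y_j\ge v_*$ by $h'(y_j)=j$. Put
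$$\xi(y)=\int_{v_*}^y\frac{dt}{b(t)},\qquad\Delta_j=\xi(y_{j+1})-\xi(y_j).$$
Since $1/b=bh''$, we have $\Delta_j\le\max_{[y_j,y_{j+1}]}b\to0$. Define
$$c_j=(2\pi)^{-1/2}\Delta_j\exp\big(h(y_j)-jy_j\big)\qquad(j\ge j_0),$$
and $c_j=0$ for $j<j_0$.

For $v\ge v_*$, use the variable $z=\xi(y)-\xi(v)$ in place of $y\ge v_*$, and set
$$\Psi_v(z)=h(v)-h(y)-h'(y)(v-y)\ge0.$$
Then
$$e^{-h(v)}\sum_jc_je^{jv}=(2\pi)^{-1/2}\sum_{j\ge j_0}\Delta_j\exp\big(-\Psi_v(\xi(y_j)-\xi(v))\big).\tag{4.3}$$

Since $dy/dz=b(y)$, differentiation gives $\Psi_v'=(y-v)/b(y)$. Hence
$$\Psi_v''=1-b'(y)\Psi_v',\qquad\Psi_v(0)=\Psi_v'(0)=0.$$
This equation has two consequences. First, since $b'\to0$, we have $\Psi_v(z)\to z^2/2$ locally uniformly as $v\to\infty$. Second, $\Psi_v''\ge1/2$ wherever $|\Psi_v'|\le1$. So $\Psi_v'\ge1$ for $z\ge2$ and $\Psi_v'\le-1$ for $z\le-2$, and therefore $\Psi_v(z)\ge|z|-2$.

The right side of (4.3) is a Riemann sum in $z$. Its mesh is bounded, and tends to $0$ on each bounded interval as $v\to\infty$. The terms with $|z|>Z$ contribute $O(e^{-Z})$, uniformly in $v$. So the sum converges, and it tends to $(2\pi)^{-1/2}\int e^{-z^2/2}\,dz=1$. ∎

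Let $\Lambda$ be the von Mangoldt function. Raising $\log n=\sum_{q\mid n}\Lambda(q)$ to the power $j$ gives
$$(\log n)^j=\sum_{d\mid n}\Lambda_j(d),\qquad\Lambda_j(d)=\sum_{\operatorname{lcm}(q_1,\dots,q_j)=d}\Lambda(q_1)\cdots\Lambda(q_j)\ge0.$$
By Lemma 4.3,
$$r(n)\sim\sum_jc_j(\log n)^j=\sum_{d\mid n}s(d),\qquad s=\sum_jc_j\Lambda_j\ge0.$$
Condition (a) implies $r(n)/(\log n)^2\to\infty$, so Theorem B applies. ∎

### 4.4 Sufficiency in Theorem A, case (b)

Random rounding is too crude when $k\le2$. Instead we concentrate the mass of $\Lambda$ on fewer prime powers. The argument works for every $k\ge1$.

After changing $L$ on a bounded interval, we may assume that it is positive, continuous and monotone on $[1,\infty)$. Iterating $L(\log x)\sim L(x)$ gives $|\log L(x)|\le\log^*x+O(1)$. In particular, for large $x$,
$$(\log\log x)^{-1/2}\ll L(x)\ll(\log\log x)^{1/2}.\tag{4.4}$$
Hence $L(e^X)(\log X)^{k-1}\to\infty$; for $k=1$ this is the hypothesis $L\to\infty$. Choose a non-increasing function $\varepsilon:[1,\infty)\to(0,1/4]$ that tends to $0$ so slowly that
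$$\varepsilon(X)^kL(e^X)(\log X)^{k-1}\to\infty.\tag{4.5}$$

Put $x_0=0$, $x_1=1$ and $x_{i+1}=(1+4\varepsilon(x_i))x_i$ for $i\ge1$. Then $x_i\to\infty$. Define $\psi(x)=x_i$ on $[x_i,x_{i+1})$, so that $\psi(x)\le x$ and $\psi(x)\sim x$. We claim that
$$\psi(x)-\psi(x')\ge\varepsilon(X)x\qquad\text{whenever }0\le x'<x\le X\text{ and }\psi(x')<\psi(x).\tag{4.6}$$
To see this, let $\psi(x)=x_i$. If $i=1$, the difference is $1$ and $x<2$. If $i\ge2$, the difference is at least $4\varepsilon(x_{i-1})x_{i-1}$, and $x<4x_{i-1}$. Both cases give (4.6).

For prime powers define
$$\widetilde\Lambda(p^a)=\psi(a\log p)-\psi((a-1)\log p).$$
Put
$$s(d)=L(d)\sum_{\operatorname{lcm}(q_1,\dots,q_k)=d}\widetilde\Lambda(q_1)\cdots\widetilde\Lambda(q_k),$$
where the $q_i$ run over prime powers. Let $\sigma(d)=s(d)$ if $s(d)\ge w(d)$, and $\sigma(d)=0$ otherwise. We show that $\sum_{d\mid n}\sigma(d)\sim r(n)$.

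Let $n$ be large, $X=\log n$ and $Y=\sqrt X$. Telescoping gives
$$\sum_{q\le Y}\widetilde\Lambda(q)\le Y\log Y,\qquad\sum_{q\mid n}\widetilde\Lambda(q)=\sum_{p^a\|n}\psi(a\log p)\sim X.$$
The last relation holds because the prime powers $p^a\|n$ with $p^a\le Y$ contribute at most $Y\log Y=o(X)$ to either side.

Expand $\sum_{d\mid n}s(d)$ as a sum over $k$-tuples of prime powers dividing $n$. By (4.4), the tuples with some $q_i\le Y$ contribute
$$O\big((\log X)^{1/2}X^{k-1}Y\log Y\big)=o\big(L(n)X^k\big).$$
For each remaining tuple, $d=\operatorname{lcm}(q_i)$ lies in $[\log\log n,n]$. Since $L$ is monotone and $L(\log\log n)\sim L(n)$, we have $L(d)\sim L(n)$ uniformly. These tuples therefore contribute $(1+o(1))L(n)X^k$.

It remains to check that this main contribution survives when $s$ is replaced by $\sigma$. Take one of these tuples with non-zero weight. By (4.6), $\widetilde\Lambda(q_i)\ge\varepsilon(X)\log q_i$ for each $i$. Every $\log q_i$ exceeds $\frac12\log X$, and the largest is at least $(\log d)/k$. Thus
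$$s(d)\gg_k L(n)\,\varepsilon(X)^k(\log X)^{k-1}\log d.$$
By (4.5), $s(d)\ge w(d)$ once $n$ is large, so $\sigma(d)=s(d)$.

We conclude that $\sum_{d\mid n}\sigma(d)\sim r(n)$. Since $r(n)/\log n\to\infty$, Proposition 4.2 applies. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

Write $\eta=\log\lambda$, and let $\varphi$ be Euler's function.

**Part (i).** We first raise the target at finitely many $n$, so that a greedy construction can start. The function
$$\beta(n)=\sum_{d\mid n}\mu(n/d)\sqrt d=\sqrt n\prod_{p\mid n}(1-p^{-1/2})$$
satisfies $\beta(n)\gg n^{1/4}$. Choose $B$ with $B\beta(n)\ge2w(n)$ for all $n$. Then choose $n_0$ so that
$$B\sum_{d\mid n}\sqrt d+2w(n)\le\tfrac12\eta\varphi(n)\qquad(n>n_0).$$
Put $r(n)=\eta n+B\sqrt n$ for $n\le n_0$, and $r(n)=\eta n$ for $n>n_0$. Then $s(n)=\sum_{d\mid n}\mu(n/d)r(d)$ satisfies
$$s(n)\ge\max\big(2w(n),\tfrac12\eta\varphi(n)\big)\qquad\text{for all }n\ge1.$$

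We use (4.2) with $D=\mathbb N$. In that construction $f_n=p_ne_n$, where $e_n$ is the product of those $p_d$ for which $n=dp_d^j$ with $j\ge1$. Thus $e_n$ divides $n$ and depends only on the $p_d$ with $d<n$.

We choose the primes inductively so that $\delta_n=\log F_n-r(n)$ satisfies
$$0\le\delta_n\le e^{-\kappa s(n)/2}\le(2n)^{-2}.\tag{5.1}$$
By Möbius inversion, $\delta_n=\log p_n-\tau_n$, where
$$\tau_n=s(n)-\log e_n+\sum_{d\mid n,\ d<n}\mu(n/d)\delta_d.$$
This number depends only on earlier choices. By the inductive hypothesis,
$$\tau_n\ge s(n)-\log n-\tfrac12\ge\tfrac12s(n)\ge w(n).$$
Lemma 4.1 now supplies a prime $p_n$, different from $p_1,\dots,p_{n-1}$, for which (5.1) holds.

For $n>n_0$ we obtain $F_n=\lambda^n(1+O(\lambda^{-\kappa\varphi(n)/4}))$. Since $\varphi(n)\gg n/\log\log n$, part (i) follows.

**Part (ii).** Now put $\delta_n=\log F_n-\eta n$. For $K\in\mathbb N$, let $E_K$ be the set of $\eta\in[1/K,K]$ for which some compact abelian group automorphism satisfies
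$$F_n\le e^{Kn}\quad(n\ge1),\qquad|\delta_n|\le Ke^{-5\eta n/\log\log n}\quad(n\ge3).$$
The logarithm of each $\lambda$ in question lies in some $E_K$. So it suffices to show that each $E_K$ has dimension zero. Implied constants below depend only on $K$.

Since $\sum_n|\delta_n|=O(1)$, we have $\log f_d=\eta\varphi(d)+O(1)$. Let $y$ be a large integer, $P=\prod_{p\le y}p$ and $N=P^{2y}$. Then $\varphi(P)/P\le1/\log y$ and $\log\log N\sim2\log y$. So whenever $P\mid d\mid N$,
$$f_d\ll e^{\eta d/\log y},\qquad\frac{F_{d/2}^2}{F_d}=1+O\big(e^{-1.2\,\eta d/\log y}\big).$$
Multiplying the second relation by $f_d$ gives
$$\frac{F_{d/2}^2}{\prod_{m\mid d,\ m<d}f_m}=f_d+O\big(e^{-0.2\,\eta d/\log y}\big).$$
Since $d\ge P$, the error is less than $1/2$ for large $y$. By Lemma 2.1, $f_d$ is an integer, so it is the integer nearest to the left side. Thus $F_d$ is determined by the values $F_m$ at the proper divisors $m$ of $d$, by a rule independent of $T$ and $\eta$.

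By induction, $F_N$ is determined by the values $F_d$ with $d\mid N$ and $P\nmid d$. Each such $d$ is at most $N/4^y$. By the prime number theorem, $N$ has $(2y+1)^{\pi(y)}\le3^y$ divisors for large $y$. So $F_N$ can take at most $\exp(KN(3/4)^y)$ values.

Each value of $F_N$ confines $\eta$ to an interval of length at most $\exp(-N/(K\log y))$. For every $t>0$,
$$\exp\left(KN(3/4)^y-\frac{tN}{K\log y}\right)\to0\qquad(y\to\infty).$$
Hence $E_K$ has zero $t$-dimensional Hausdorff measure for every $t>0$. ∎

**Remark.** The exceptional set in (ii) contains every Mahler measure $\lambda>1$ of an integer polynomial with no roots on the unit circle. For such $\lambda$ the associated automorphism has $F_n=\lambda^n+O(\lambda^{\theta n})$ with $\theta<1$. We do not know whether a power-saving error of this kind forces $\lambda$ to be algebraic. It does when $\theta<1/2$. In that case the integer $F_n+F_{2n}/F_n$ equals $2\lambda^n+O(\lambda^{(2\theta-1)n})$, so $\lambda$ is a Pisot number by Pisot's theorem.

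## 6. Solenoids

For a prime $p\nmid g$, write $\operatorname{ord}_p(g)$ for the multiplicative order of $g$ modulo $p$.

### Proof of Theorem D

**Part (i).** Let $P_2$ be the set of odd primes with $\operatorname{ord}_p(2)\equiv2\pmod4$, and let $P_1$ be the set of all other odd primes. Take
$$T=T_{P_1,2}\times T_{P_2,-2}.$$
By (4.1), $F_n=[2^n-1]_{P_1}\,[(-2)^n-1]_{P_2}$.

If $n$ is even, this equals $2^n-1$. If $n$ is odd, then $2$ has odd order modulo each prime factor of $2^n-1$, so these primes lie in $P_1$. Modulo a prime factor of $2^n+1$, the order of $2$ divides $2n$ but not $n$, so these primes lie in $P_2$. Hence
$$F_n=\begin{cases}4^n-1,&n\text{ odd},\\2^n-1,&n\text{ even}.\end{cases}$$
Summing the series gives
$$\log\zeta_T(z)=\tfrac12\log\frac{1+4z}{1-4z}-\tfrac12\log(1-4z^2)+\log(1-z),$$
which is the stated formula.

**Part (ii).** Let $P$ be the set of odd primes with $\operatorname{ord}_p(2)$ odd, and take $T=T_{P,2}$. For $n=2^jm$ with $m$ odd,
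$$2^n-1=(2^m-1)\prod_{0\le i<j}(2^{2^im}+1).$$
All prime factors of $2^m-1$ lie in $P$. Modulo a prime dividing any of the other factors, $-1$ is a power of $2$, so that prime is not in $P$. Thus $F_n=2^m-1$.

In particular, $F_n=2^n-1$ for odd $n$ and $F_n<2^{n/2}$ for even $n$. Therefore
$$\zeta_T(z)=\sqrt{\frac{1+2z}{1-2z}}\;e^{H(z)},$$
where $H$ is holomorphic in $|z|<2^{-1/2}$. This function has branch points at $\pm1/2$ and no other singularity on $|z|=1/2$. ∎

### Proof of Theorem E

Choose an even integer $g\ge2$ with $\log g>C$. Let $P_d$ be the set of primes with $\operatorname{ord}_p(g)=d$, and put $m_d=[g^d-1]_{P_d}$. Then $m_d$ divides $\Phi_d(g)$, so $m_d\le(g+1)^{\varphi(d)}$.

For $D\subseteq\mathbb N$ put
$$\theta_D(n)=\frac1n\sum_{d\in D,\ d\mid n}\log m_d,\qquad P(D)=\bigcup_{d\in D}P_d.$$
Every $p\in P_d$ is odd, so $v_p(g^n-1)=v_p(g^d-1)+v_p(n)$ when $d\mid n$. By (4.1),
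$$0\le\frac1n\log F_n(T_{P(D),g})-\theta_D(n)\le\frac{\log n}n.$$
In particular, $\theta_{\mathbb N}(n)\to\log g$. It suffices to find $D$ with $\limsup\theta_D(n)=C$.

Consider $d=1,2,\dots$ in turn, and add $d$ to $D$ whenever doing so keeps $\theta_D(n)\le C$ for all $n$. The resulting set has $\limsup\theta_D\le C$.

Suppose that this inequality is strict. Adding $d$ changes $\theta_D(n)$ only at multiples of $d$, and by at most $(\varphi(d)/d)\log(g+1)$. So every sufficiently large $d$ with $\varphi(d)/d$ sufficiently small was added. Hence $D$ contains all multiples of some integer $M\ge2$.

Take $n=M^j$. Each divisor of $n$ that is not a multiple of $M$ is at most $n/2^{j-1}$, and the number of divisors of $n$ is polynomial in $j$. So $\theta_{\mathbb N}(M^j)-\theta_D(M^j)\to0$. This gives $\theta_D(M^j)\to\log g>C$, a contradiction. ∎
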